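\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{restated}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\unif}{\mathrm{unif}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Pat}{P\u{a}tra\c{s}cu}

\title{Adapt Again: Polynomial Lower Bounds for Dynamic\\ Data Structures with Bounded Adaptivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brody and Larsen proved a polynomial cell probe lower bound for dynamic data structures whose queries make all their probes in a single round. We extend their theorem to any number $r$ of rounds. We give an explicit problem, equal to theirs when $r=1$, that needs only $r+1$ probes per query when $r+1$ rounds are allowed. With $r$ rounds it obeys their tradeoff between query time and update time, up to a factor $O(r^4)$. The bound allows randomization, fully adaptive updates and unlimited preprocessing. It follows that reachability under edge insertions requires polynomial time per operation for every constant $r$.

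It is natural to hope that the same tradeoff holds for \Pat's multiphase problem with no restriction on adaptivity. Ko and Weinstein proved a version of it for semi-adaptive queries. We show that it fails already for two rounds. For every $\eps>0$, if the number $k$ of sets is a large enough polynomial in the universe size $n$, then update time $k/n$ and query time $n^\eps$ are achievable with cells of $O(n^\eps)$ bits. The same construction solves the multiphase communication game with $o(k)$ bits of advice and $n^\eps$ bits of communication. The multiphase conjecture itself remains open.
\end{abstract}

\section{Introduction}
Many dynamic problems appear to need polynomial time per operation, yet the best lower bounds known for them in the cell probe model of Yao~\cite{Yao} are roughly $\lg^2 n$. Brody and Larsen~\cite{BL} showed that this gap closes if a query has to name all the cells it will read before it sees any of them. Their argument stops working as soon as a query may follow one pointer. Indeed, their hard problem is then solved in two probes.

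This paper is about queries that may follow pointers, but only to a bounded depth. We prove polynomial lower bounds for every constant depth. We also show that the most direct generalization of the theorem of Brody and Larsen is false.

\subsection{The Cell Probe Model}
The memory consists of cells of $w$ bits, with addresses in $[2^w]=\{1,\dots,2^w\}$. A preprocessing algorithm initializes the memory, and later operations \emph{probe} (read or write) its cells. Computation is free, and only the memory survives between operations. We write $t_u\geq1$ and $t_q\geq1$ for worst case bounds on the number of probes made by an update and by a query. Our hard instances end with a single query, so we may assume that queries do not write.

In a \emph{randomized} data structure, all operations have free access to a common random string. For every fixed sequence of operations, each query must be correct with probability at least $2/3$. Bounds on time and adaptivity must hold for every random string.

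\subsection{Previous Cell Probe Lower Bounds}
\paragraph{General Data Structures.}
Fredman and Saks~\cite{FS} divided the updates into \emph{epochs} of geometrically decreasing size and obtained bounds of $\Omega(\lg n/\lg\lg n)$. Larsen~\cite{Lar} reached $\Omega((\lg n/\lg\lg n)^2)$. Ko recently matched this for problems with one-bit answers~\cite{Ko1}, including reachability under edge insertions~\cite{Ko2}.

\paragraph{The Multiphase Problem.}
\Pat~\cite{Pat} proposed the following source of polynomial lower bounds.
\begin{itemize}
\item \textbf{Phase I:} Sets $S_1,\dots,S_k\subseteq[n]$ are preprocessed.
\item \textbf{Phase II:} A set $T\subseteq[n]$ arrives and the memory is updated.
\item \textbf{Phase III:} A query $i\in[k]$ asks whether $S_i$ and $T$ are disjoint.
\end{itemize}
His \emph{multiphase conjecture} says that for some polynomial $k=k(n)$, the three phases cannot run in time $\tau kn$, $\tau n$ and $\tau$ unless $\tau=n^{\Omega(1)}$. He derived the word-RAM version from the 3SUM conjecture, which has since been refuted~\cite{AV}.

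\paragraph{The Multiphase Game.}
\Pat{} also suggested an approach through communication complexity. Alice holds $S_1,\dots,S_k$ and $i$, while Bob holds $T$ and $i$. A third player, who sees all the sets but not $i$, sends private \emph{advice} to Bob. Alice and Bob then communicate to decide whether $S_i\cap T=\emptyset$. As formulated by Ko and Weinstein~\cite[Conjecture~1.1]{KW}, the \emph{multiphase game conjecture} says that $o(k)$ bits of advice leave more than $n^\eps$ bits to be communicated. Chattopadhyay et al.~\cite{CEEP} found a protocol with $\tilde O(\sqrt n)$ communication, and a matching lower bound for a restricted class of protocols.

\paragraph{Restricted Data Structures.}
The \emph{indexing problem} is the multiphase problem with $|T|=1$. The main theorem of Brody and Larsen~\cite{BL} states that a solution with non-adaptive queries has
\begin{equation}\label{eq:BL}
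t_q=\Omega(n/w)\qquad\text{or}\qquad t_u=\Omega(k/w),
\end{equation}
whatever its space and preprocessing time. Non-adaptive data structures for predecessor search and related problems were later studied in~\cite{BBK,RR}.

Ko and Weinstein~\cite[Theorem~1.4]{KW} considered \emph{semi-adaptive} queries for the multiphase problem. Such a query receives $S_i$ for free, then adaptively reads the memory left by Phase~I, and finally adaptively reads cells written in Phase~II. For $k=\omega(n)$, they proved that $t_q=\Omega(\sqrt n/w)$ or Phase~II takes time $\Omega(k/w)$. Dvo\v{r}\'ak and Loff~\cite{DL} extended this to functions other than disjointness.

None of these query restrictions lets a query use what an update wrote to choose an address in older memory. To our knowledge, no superpolylogarithmic bound on $\max\{t_u,t_q\}$ was known for an explicit problem when updates are unrestricted and queries may do this even once.

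\subsection{Bounded Adaptivity}
We think of a query as proceeding in \emph{rounds}. In each round it probes a set of cells, whose addresses are determined by the query and the contents seen in earlier rounds. The query time counts the probes of all rounds together.
\begin{itemize}
\item \textbf{$r$-Round Query Algorithm.} Every execution has at most $r$ rounds. The non-adaptive query algorithms are those with $r=1$.
\item \textbf{$r$-Sweep Query Algorithm.} Divide the updates into consecutive epochs, by default one for each update. Date each cell by the last epoch that wrote it, counting the preprocessing as an initial epoch that writes all cells. A \emph{sweep} is a run of consecutive rounds in which every cell probed is at least as recent as every cell probed in an earlier round of the run. We require that every execution can be cut into at most $r$ sweeps.
\end{itemize}
A single round is a sweep, so the second class contains the first. A sweep allows any amount of adaptivity while moving from old cells to new ones, in the spirit of~\cite{KW}. Neither definition restricts the update algorithm.

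\subsection{Our Results}
In Section~\ref{sec:lower} we prove a lower bound for the following problem.

\paragraph{Iterated Indexing Problem.}
The parameters are integers $r\geq1$ and $n,k\geq2$. For $0\leq j<r$, let
\[
b_j=nk^{r-1-j},\qquad V_0=\{\mathrm{root}\},\qquad V_{j+1}=V_j\times[b_j]\times[k].
\]
We first preprocess a table $x_r:V_r\to\{0,1\}$. Its size is $N=|V_r|=n^rk^{r(r+1)/2}$. Then come epochs $r-1,\dots,1,0$, in this order. Epoch $j$ supplies a table $x_j:V_j\to[b_j]$, one entry per update, in a fixed order. A query $q\in[k]^r$ defines a path by
\[
v_0=\mathrm{root},\qquad v_{j+1}=(v_j,\;x_j(v_j),\;q_{j+1}),
\]
and asks for the bit $x_r(v_r)$. For $r=1$ this is exactly the indexing problem.

\begin{theorem}\label{thm:main}
Let $w\geq\lg N$. Every randomized data structure for iterated indexing with an $r$-sweep query algorithm, and in particular every one with an $r$-round query algorithm, has
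\[
t_q=\Omega\Big(\frac{n}{r^4w}\Big)\qquad\text{or}\qquad t_u=\Omega\Big(\frac{k}{r^4w}\Big).
\]
The constants are absolute, and space and preprocessing time are unrestricted.
\end{theorem}

For constant $r$ and $n,k\geq w\geq\lg N+2$, the theorem is tight in all three respects.
\begin{itemize}
\item With $r+1$ rounds, following the path gives $t_u=1$ and $t_q=r+1$.
\item With $r$ rounds, the last round can read $x_{r-1}(v_{r-1})$ together with the $n$ bits $x_r(v_{r-1},\cdot,q_r)$. This gives $t_u=1$ and $t_q=r+\lceil n/w\rceil$.
\item With $r$ rounds, the update that sets $x_{r-1}(v)=p$ can copy the $k$ bits $x_r(v,p,\cdot)$ to a location determined by $v$. This gives $t_u=O(k/w)$ and $t_q=r$.
\end{itemize}
Thus each additional round can reduce a polynomial cost to a constant. The lower bound transfers to natural problems.

\begin{corollary}\label{cor:graphs}
Consider (i) single-source reachability in directed acyclic graphs, or (ii) single-source distances in undirected graphs, under edge insertions, on graphs with at most $m$ nodes and $m$ edges. There is an absolute constant $K$ such that every randomized data structure with $w\geq\lg m$ and an $r$-sweep query algorithm satisfies
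\[
(Kr^4wt_q)^r\cdot(Kr^4wt_u)^{r(r+1)/2}\geq m.
\]
In particular, $\max\{t_u,t_q\}=\Omega\big(m^{2/(r(r+3))}/(r^4w)\big)$.
\end{corollary}

For two rounds the bound is $\Omega(m^{1/5}/w)$. If $r$ is constant and $w$ and $t_u$ are polylogarithmic, then $t_q=\tilde\Omega(m^{1/r})$. If $w$, $t_u$ and $t_q$ are all polylogarithmic, then $r=\Omega(\sqrt{\lg m/\lg\lg m})$.

Theorem~\ref{thm:main} spends one epoch on each round. One would much prefer a tradeoff like~\eqref{eq:BL} for the multiphase problem itself, with unrestricted queries: Phase~II takes time $\Omega(k/w)$ unless $t_q=\Omega(n^\delta/w)$, for an absolute constant $\delta>0$. In Section~\ref{sec:upper} we disprove this statement. A single adaptive probe suffices.

\begin{theorem}\label{thm:upper}
For every $\eps>0$ and integer $A\geq1$ there is a constant $\mu$ such that the following hold for all large $n$ and all $k\geq n^\mu$.
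\begin{enumerate}
\item For $w\geq n^\eps+\lg k$, the multiphase problem has a deterministic data structure with at most $k/n^A$ probes in Phase~II and at most $n^\eps$ probes per query. A query has two rounds, and the second is a single probe.
\item The multiphase game has a deterministic protocol with at most $k/n^A$ bits of advice, in which Bob sends one message and Alice replies, using at most $n^\eps$ bits in total.
\end{enumerate}
Both compute $|S_i\cap T|$ exactly.
\end{theorem}

Hence the theorem of Ko and Weinstein does not extend to two-round queries, and the multiphase game conjecture, as stated above, holds for no $\eps$ that is independent of the polynomial $k$. Theorem~\ref{thm:upper} does not refute the multiphase conjecture. That conjecture allows far less time in Phase~II, and our data structure also uses large cells and up to $k2^{n^\eps}$ space. Nor does it rule out a lower bound for the game with $n^{1+\delta}$ bits of advice, which would suffice for \Pat's program.

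\section{Lower Bounds}\label{sec:lower}
We prove Theorem~\ref{thm:main} in the following explicit form.

\begin{restated}[Restatement of Theorem~\ref{thm:main}]
Let $w\geq\lg N$ and $\lambda=400r^2$. Every randomized data structure for iterated indexing with an $r$-sweep query algorithm satisfies
\[
\theta:=\frac{t_q}{n}+\frac{t_u}{k}>\frac{1}{16\lambda^2w}.
\]
\end{restated}

Brody and Larsen encode their input by running all possible updates and all queries. The encoding is short because the different updates share the cells that the queries read. With two rounds this sharing is lost, since a query may first read a hash of the recent updates and then probe cells that depend on it.

We restore the sharing by choosing which updates to run. Suppose that a short message describes the first $j$ rounds of all queries, for many choices of the last $j$ epochs. We draw many versions of the table $x_j$, \emph{conditioned on this message}. As the message is short, the versions still send a typical path in almost uniformly random directions. Yet no query can tell them apart in $j$ rounds, so all versions share the addresses probed in round $j+1$. This gives a short message for $j+1$ rounds.

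The epochs come from~\cite{FS}, and the case $r=1$ is essentially the encoding of~\cite{BL}. Pointer chasing is the classical hard problem for bounded rounds, both in communication~\cite{NW93} and for decision trees~\cite{CG}. The use of a tree, and of many continuations of one message, is close in spirit to the work of Viola and Wigderson~\cite{VW}.

We write $\|\cdot\|$ for total variation distance and $\unif$ for the uniform distribution on the relevant set. We need one standard fact. If $\hat\nu$ is the empirical distribution of $\lambda b$ independent samples from a distribution $\nu$ on at most $b$ points, then
\begin{equation}\label{eq:sample}
\E\|\hat\nu-\nu\|\leq\frac12\sum_p\sqrt{\frac{\nu(p)}{\lambda b}}\leq\frac1{2\sqrt\lambda}.
\end{equation}

Assume for contradiction that $\theta w\leq1/(16\lambda^2)$. Since $1/k\leq\theta$, this implies $\lambda\leq k\leq N$. Let all tables and the query be uniform and independent. Fix the random string so that the resulting deterministic data structure is correct with probability at least $2/3$. Put
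\[
\beta_j=b_0\cdots b_{j-1},\qquad N_j=|V_j|=k^j\beta_j,
\]
where $\beta_0=1$. Then $N_{j+1}\geq2N_j$, and the choice of $b_j$ gives
\begin{equation}\label{eq:sizes}
b_jN_j=N_{j+1}/k,\qquad \beta_jk^r=N_{j+1}/n\qquad(0\leq j<r).
\end{equation}

\paragraph{Stages.}
Call a cell \emph{$j$-recent} if it is written in one of the epochs $j,\dots,0$. We cut the execution of a query into stages. For $j=0,\dots,r-1$, \emph{stage $j+1$} is the longest run of rounds, beginning directly after the previous stages, with the following property: once a round of the run has probed a $j$-recent cell, all later rounds of the run probe only $j$-recent cells. A stage is empty if the query has already stopped.

Any run of rounds inside a sweep has this property. By induction, the first $j$ stages therefore contain the first $j$ sweeps. In particular, the $r$ stages contain the whole execution.

\paragraph{Records.}
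Let $M_j$ be the memory after $x_{\geq j}=(x_r,\dots,x_j)$ has been processed. A \emph{$j$-suffix} is a choice $y=(x_{j-1},\dots,x_0)$ of the remaining tables. Together with a query $q$, it determines the node $v_j=v_j(y,q)$.

Let $F$ be a list of $j$-suffixes, possibly with repetitions. Write $\pi_F$ for the distribution of $v_j(y,q)$ when $y$ is a uniform entry of $F$ and $q$ is uniform. For each $y\in F$ and $q\in[k]^r$, start from $M_j$, run the updates of $y$, and run the first $j$ stages of $q$. Let $C$ be the set of all addresses probed in these runs. The \emph{record} of $F$ on $M_j$ consists of $F$, $C$ and the contents of $C$ in $M_j$.

\begin{claim}\label{cl:replay}
If $F$ has the same record on two possible memories $M_j$ and $M_j'$, then for all $y\in F$ and all $q$, the updates of $y$ and the first $j$ stages of $q$ run identically from both.
\end{claim}
\begin{proof}
The memories agree on all cells probed in the run from $M_j$, so the run from $M_j'$ copies it probe by probe. The stages also end at the same places. Indeed, whether one of the first $j$ stages continues for another round depends only on the addresses in that round and the earlier ones, and on the cells written by each epoch of $y$. All of these are determined by the run so far.
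\end{proof}

The heart of the proof is the following lemma.

\begin{lemma}\label{lem:main}
For each $0\leq j\leq r$ there is a randomized procedure that, given $x_{\geq j}$, outputs a list $F_j$ of $\lambda\beta_j$ $j$-suffixes with the following properties. Let $x_{\geq j}$ be uniform, let $G_j$ be the record of $F_j$ on $M_j$, and let $C_j$ be its set of addresses.
\begin{enumerate}
\item[(a)] If $y$ is a uniform entry of $F_j$, then $(x_{\geq j},y)$ is uniform.
\item[(b)] Always $|C_j|\leq2\lambda\theta N_j$.
\item[(c)] The list $F_j$ has a fixed-length description of at most $8\lambda\theta wN_j$ bits.
\item[(d)] $\E\|\pi_{F_j}-\unif\|\leq2j/\sqrt\lambda$.
\end{enumerate}
\end{lemma}

Before proving the lemma, we note what (b) and (c) imply for a given $j$. A partial memory with at most $a$ cells has at most $(2^{2w}+1)^a\leq2^{3wa}$ possible values. The entropy of the record is therefore
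\[
H(G_j)\leq14\lambda\theta wN_j\leq N_j/\lambda.
\]
For $v\in V_j$, let $\nu_v$ be the conditional distribution of $x_j(v)$ given $(x_{>j},G_j)$. The entries of $x_j$ are uniform, and they are independent of each other and of $x_{>j}$. Hence
\[
\sum_{v\in V_j}I\big(x_j(v);x_{>j},G_j\big)\leq I(x_j;G_j\mid x_{>j})\leq N_j/\lambda.
\]
Pinsker's inequality and the concavity of the square root now give
\begin{equation}\label{eq:pinsker}
\frac1{N_j}\sum_{v\in V_j}\E\|\nu_v-\unif\|\leq\frac1{\sqrt\lambda}.
\end{equation}

We prove Lemma~\ref{lem:main} by induction. For $j=0$, take $\lambda$ copies of the empty suffix. Then $C_0$ is empty and all four properties hold. Now suppose that we have the procedure for some $j<r$.

\paragraph{Encoding Procedure.}
Given $x_{>j}$, the encoder does the following.
\begin{enumerate}
\item Draw a uniform $x_j$, and run the procedure for $j$ to obtain $F_j$ and $G_j$.
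\item Draw $\lambda b_j$ tables $x^{(1)},\dots,x^{(\lambda b_j)}$ independently from the conditional distribution of $x_j$ given $(x_{>j},G_j)$. We call them the \emph{versions}.
\item Let $F'$ be the list of all $(j+1)$-suffixes $(x^{(i)},y)$ with $i\in[\lambda b_j]$ and $y\in F_j$. Let $F_{j+1}$ consist of $\lambda\beta_{j+1}$ independent uniform entries of $F'$.
\end{enumerate}

\paragraph{Analysis.}
For each $i$, the triple $(x_{>j},x^{(i)},G_j)$ has the same distribution as $(x_{>j},x_j,G_j)$. Since $F_j$ is part of $G_j$, property (a) for $j+1$ follows from property (a) for $j$. It also follows that for every $i$, the record of $F_j$ on the memory produced by $(x_{>j},x^{(i)})$ is the same $G_j$.

For (b), we count the cells probed when the suffixes in $F'$, followed by the first $j+1$ stages of any query, are run from $M_{j+1}$. Epoch $j$ probes at most $\lambda b_jN_jt_u$ cells over all versions. The later epochs and the first $j$ stages probe only cells of $C_j$. Note that we have now counted every cell that is $j$-recent in any of these runs.

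It remains to count the cells probed in stage $j+1$. Fix $y\in F_j$ and $q$. View the query algorithm on $q$ as a decision tree, pruned so that no branch makes more than $t_q$ probes. By Claim~\ref{cl:replay}, all versions reach the same node of this tree after $j$ stages. Continue from that node in a fictitious run, which answers every probe from $M_{j+1}$. This run probes at most $t_q$ cells and does not depend on the version.

In the real run for any version, a cell that is not $j$-recent still has its contents from $M_{j+1}$. So stage $j+1$ uses the same addresses as the fictitious run, up to and including its first round with a $j$-recent cell, or throughout if there is no such round. The rest of the stage probes only $j$-recent cells, which are already counted. Summing over the $\lambda\beta_jk^r$ pairs $(y,q)$ and using~\eqref{eq:sizes},
\[
|C_{j+1}|\leq|C_j|+\lambda b_jN_jt_u+\lambda\beta_jk^rt_q
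\leq2\lambda\theta N_j+\lambda\theta N_{j+1}\leq2\lambda\theta N_{j+1}.
\]

For (c), we describe $F_{j+1}$ by giving $F_j$, the versions, and the positions in $F'$ chosen in step~3. The versions take at most $\lambda b_jN_jw=\lambda wN_{j+1}/k$ bits. Since $|F'|=\lambda^2\beta_{j+1}\leq N^3$, the positions take at most $3w\lambda\beta_{j+1}\leq3\lambda wN_{j+1}/k$ bits. As $1/k\leq\theta$, the total is at most
\[
8\lambda\theta wN_j+4\lambda\theta wN_{j+1}\leq8\lambda\theta wN_{j+1}.
\]

For (d), let $\hat\nu_v$ be the empirical distribution of the values $x^{(i)}(v)$. The node $v_j$ depends neither on the version nor on $q_{j+1}$. Thus $\pi_{F'}(v,p,q_{j+1})=\pi_{F_j}(v)\,\hat\nu_v(p)/k$. Replacing first $\pi_{F_j}$ and then each $\hat\nu_v$ by the uniform distribution, we get
\[
\|\pi_{F'}-\unif\|\leq\|\pi_{F_j}-\unif\|+\frac1{N_j}\sum_{v\in V_j}\big(\|\hat\nu_v-\nu_v\|+\|\nu_v-\unif\|\big).
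\]
By induction, \eqref{eq:sample} and~\eqref{eq:pinsker}, the right side has expectation at most $(2j+\frac32)/\sqrt\lambda$. Finally, for each fixed $q$, the node $v_{j+1}$ has only $\beta_{j+1}$ possible values. Applying~\eqref{eq:sample} to step~3 for each $q$ and averaging gives $\E\|\pi_{F_{j+1}}-\pi_{F'}\|\leq1/(2\sqrt\lambda)$. This proves (d), and with it Lemma~\ref{lem:main}.

\paragraph{Decoding Procedure.}
The decoder receives $G_r$. She picks a uniform entry $y$ of $F_r$ and a uniform query $q$. The $r$ stages contain the whole query, so by Claim~\ref{cl:replay} she can determine the answer of the data structure. She uses it as her guess for $x_r(v_r(y,q))$. By property (a), she is right with probability at least $2/3$.

On the other hand, given $G_r$, $y$ and $q$, her guess is fixed, while the true bit has distribution $\nu_v$ for $v=v_r(y,q)$. By (d) and~\eqref{eq:pinsker} with $j=r$, she is right with probability at most
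\[
\frac12+\E\sum_{v\in V_r}\pi_{F_r}(v)\,\|\nu_v-\unif\|
\leq\frac12+\frac{2r}{\sqrt\lambda}+\frac1{\sqrt\lambda}
\leq\frac12+\frac3{20}<\frac23.
\]
This contradiction proves Theorem~\ref{thm:main}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:graphs}]
Build a graph with layers
\[
V_0,\quad V_0\times[b_0],\quad V_1,\quad V_1\times[b_1],\quad\dots,\quad V_r,\quad\{z_q:q\in[k]^r\}.
\]
Initially, each node $(v,p)$ has an edge to $(v,p,i)$ for every $i\in[k]$. Each $v\in V_r$ with $x_r(v)=1$ has an edge to $z_q$, where $q$ is the tuple of query coordinates in $v$. The update $x_j(v)=p$ inserts the edge from $v$ to $(v,p)$. There are at most $4N$ nodes and $4N$ edges.

The answer to $q$ is $1$ exactly when $z_q$ is reachable from the root. As the graph is layered, this happens exactly when their undirected distance is $2r+1$. Merging epochs turns sweeps into sweeps, so we obtain an $r$-sweep solution to iterated indexing whenever $4N\leq m$.

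Take $n=32\lambda^2wt_q$ and $k=32\lambda^2wt_u$. Then $\theta=1/(16\lambda^2w)$, so Theorem~\ref{thm:main} forces $m<4N=4n^rk^{r(r+1)/2}$.
\end{proof}

\section{The Multiphase Problem and Two-Round Data Structures}\label{sec:upper}
In this section we prove Theorem~\ref{thm:upper}. The idea is to read the query index as a description of several hash functions. From the histograms of $T$ under these functions, we compute $|S_i\cap T|$ plus many error terms. Each error term ignores a part of the query index, so Phase~II can tabulate the errors in fewer than $k$ steps. With one hash function there would be too many tables. We therefore combine several, using the majority polynomial to cancel every error term that does not ignore a large part of the index.

The hash functions are restrictions of a seed to the sets of a design, as in the generator of Nisan and Wigderson~\cite{NW94}. Correcting a sum by terms that depend on fewer coordinates recalls the protocols of Pudl\'ak, R\"odl and Sgall~\cite{PRS} and of Ambainis~\cite{Amb}. The majority polynomial plays a role similar to that of modulus-amplifying polynomials~\cite{BT}.

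\paragraph{Parameters.}
Fix the constants
\[
g=\lceil4/\eps\rceil,\qquad h=2g(Ag+4),\qquad \ell=2h-1,\qquad s=2^{\ell+2},\qquad d=4s^{2g}.
\]
In this section, $O(\cdot)$ hides factors depending on them. By enlarging the universe by at most a constant factor, we may assume that
\[
n=c^g,\qquad\text{where } c=s^L\text{ and $L$ is a multiple of $g$}.
\]
In terms of the original $n$, we have $c=O(n^{\eps/4})$.

We identify the universe with a set $\cU\subseteq[d]^L$ of $n$ words, any two of which differ in at least $L/2$ positions. Such a set can be chosen greedily, because each word excludes at most $2^Ld^{L/2}$ words and $d^L/(2^Ld^{L/2})=s^{gL}=n$.

We first treat exactly $k_0=c^{\ell d}=n^{O(1)}$ sets. We index them by the arrays
\[
y=(y_{a,e,x})\in[s]^{[\ell]\times[L]\times[d]}.
\]
For $j\in\cU$, let $f_j(y)$ be $1$ if $j\in S_y$ and $0$ otherwise. For $a\in[\ell]$, the block $y_a$ of $y$ defines a hash function from $\cU$ to the $c$ buckets $[s]^L$, namely
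\[
y_a(u)=(y_{a,1,u_1},\dots,y_{a,L,u_L}).
\]
The \emph{histogram} of a set under $y_a$ is the vector in $\{0,\dots,n\}^c$ that counts its elements in each bucket.

\paragraph{The Identity.}
Let $j\in\cU$ and $R\subseteq[\ell]$, and let $z=(z_a)_{a\in R}$ be a tuple of buckets. Write $y[j\gets z]$ for the array obtained from $y$ by setting coordinate $(a,e,j_e)$ to $z_{a,e}$, for all $a\in R$ and $e\in[L]$. For any tuple $H=(H_1,\dots,H_\ell)$ of vectors in $\{0,\dots,n\}^c$, define
\[
\Lambda(y,j,R,H)=\sum_{z}f_j(y[j\gets z])\prod_{a\in R}H_a(z_a).
\]
For a tuple $u=(u_a)_{a\in R}$ of elements of $\cU$, let $y^{j,u}=y[j\gets(y_a(u_a))_{a\in R}]$. If each $H_a$ with $a\in R$ is the histogram of a set $T_a$ under $y_a$, then
\begin{equation}\label{eq:expand}
\Lambda(y,j,R,H)=\sum_{u\in\prod_{a\in R}T_a}f_j(y^{j,u}).
\end{equation}
The array $y^{j,u}$ arises by copying coordinate $(a,e,u_{a,e})$ to coordinate $(a,e,j_e)$, for all $a\in R$ and $e\in[L]$. This has two consequences.
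\begin{enumerate}
\item[(i)] If $u_a=j$, then block $a$ is unchanged.
\item[(ii)] If $u_{a,e}\neq j_e$, then $y^{j,u}$ does not depend on coordinate $(a,e,j_e)$ of $y$.
\end{enumerate}

Let $\sum_{R\subseteq[\ell]}\alpha_R\prod_{a\in R}\xi_a$ be the multilinear polynomial that equals the majority function on $\{0,1\}^\ell$. Its coefficients are integers. Define
\[
\Phi(y,H)=\sum_{j\in\cU}\sum_{R\subseteq[\ell]}\alpha_R\,\Lambda(y,j,R,H),
\qquad
\gamma_J(\tau)=\sum_{R\supseteq J}\alpha_R\,\tau^{|R\setminus J|},
\]
where $0^0=1$. Note that the functions $\Lambda$ and $\Phi$ depend only on the sets of Phase~I.

\begin{lemma}\label{lem:identity}
Let $H_a$ be the histogram of $T$ under $y_a$ for every $a$, and let $\tau_j\in\{0,1\}$ indicate whether $j\in T$. Then $\Phi(y,H)=|S_y\cap T|+E(y)$, where
\[
E(y)=\sum_{j\in\cU}\ \sum_{J\subseteq[\ell],\,|J|\geq h}\gamma_J(\tau_j)\sum_{u\in(T\setminus\{j\})^J}f_j(y^{j,u}).
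\]
\end{lemma}
\begin{proof}
Expand $\Phi$ by~\eqref{eq:expand} and group the terms by $J=\{a\in R:u_a\neq j\}$. Terms with $J\neq R$ occur only if $j\in T$, and by (i) the blocks in $R\setminus J$ are unchanged. Therefore
\[
\Phi(y,H)=\sum_{j\in\cU}\sum_{J\subseteq[\ell]}\gamma_J(\tau_j)\sum_{u\in(T\setminus\{j\})^J}f_j(y^{j,u}).
\]
Now $\gamma_J(\tau)$ is the coefficient of $\prod_{a\in J}\xi_a$ in the majority polynomial after all variables outside $J$ are set to $\tau$. If $|J|<h$, then at least $h$ of the $2h-1$ variables are set to $\tau\in\{0,1\}$, so the restricted polynomial is the constant $\tau$. Hence $\gamma_\emptyset(\tau)=\tau$, and $\gamma_J(\tau)=0$ for $0<|J|<h$. The terms with $J=\emptyset$ sum to $\sum_j\tau_jf_j(y)=|S_y\cap T|$.
\end{proof}

Next we show that the error can be stored compactly and computed quickly.

\begin{lemma}\label{lem:error}
There is a family $\mathcal X$ of at most $c^3$ sets of coordinates, independent of the input, such that $E=\sum_{X\in\mathcal X}E_X$ and each function $E_X$ ignores the coordinates in $X$. The tables of the functions $E_X$, indexed by the remaining coordinates, have at most $k_0/(cn^A)$ entries in total. Given $T$, they can be computed from at most $k_0/(cn^A)$ values of $\Lambda$.
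\end{lemma}
\begin{proof}
Define the \emph{pattern} of a term $(j,J,u)$ of $E$ to be
\[
P=\{(a,e):a\in J,\ u_{a,e}\neq j_e\}\subseteq[\ell]\times[L].
\]
The nonempty rows of $P$ are exactly those in $J$, and each has at least $L/2$ elements. Thus $P$ determines $J$, and $|P|\geq hL/2$. For every $j$ and every $P$ with $|P|\geq hL/2$, let $E_{j,P}$ be the sum of the terms of $E$ with this $j$ and this pattern. By (ii), it ignores the coordinates $(a,e,j_e)$ with $(a,e)\in P$. It is therefore determined by at most $k_0s^{-hL/2}=k_0c^{-h/2}$ of its values.

Each of these values needs only one value of $\Lambda$. Indeed, if $|J|<h$, then $E_{j,P}=0$. Otherwise, for $a\in J$, let $T_a$ consist of the elements of $T$ that differ from $j$ in exactly the positions given by row $a$ of $P$. By~\eqref{eq:expand}, $E_{j,P}(y)=\gamma_J(\tau_j)\Lambda(y,j,J,H')$, where $H'_a$ is the histogram of $T_a$ under $y_a$ for $a\in J$, and zero otherwise. There are at most $n2^{\ell L}\leq c^{g+1}$ pairs $(j,P)$. Since $h/2\geq Ag+g+2$, all the functions $E_{j,P}$ are obtained from at most
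\[
k_0c^{g+1-h/2}\leq k_0c^{-Ag-1}=k_0/(cn^A)
\]
values of $\Lambda$.

We now merge these functions into few tables. Let $P'$ be the part of $P$ in its $L/g$ fullest columns, with ties broken in a fixed way. Then $|P'|\geq|P|/g\geq(Ag+4)L$. Put
\[
X(j,P)=\{(a,e,j_e):(a,e)\in P'\}.
\]
Let $\mathcal X$ be the family of all these sets, and let $E_X$ be the sum of the $E_{j,P}$ with $X(j,P)=X$. The set $X(j,P)$ is specified by $P'$ and at most $L/g$ symbols of $j$. Hence
\[
|\mathcal X|\leq2^{\ell L}d^{L/g}\leq2^{(\ell+2)L}s^{2L}=c^3.
\]
The table of $E_X$ has $k_0s^{-|X|}\leq k_0/(c^4n^A)$ entries, which gives the claimed total.
\end{proof}

\paragraph{Preprocessing Procedure.}
Store every value of $\Lambda$ and $\Phi$, one per cell.

\paragraph{Update Procedure.}
Given $T$, compute and write the tables of Lemma~\ref{lem:error}. In addition, for each of the $s^{Ld}=c^d$ possible blocks, write the histogram of $T$ under that block in one cell.

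\paragraph{Query Procedure.}
Given $y$, the first round reads the histograms $H_1,\dots,H_\ell$ for the blocks of $y$, and the entry $E_X(y)$ for each $X\in\mathcal X$. These addresses depend only on $y$. The second round reads $\Phi(y,H)$. The query returns $\Phi(y,H)-\sum_XE_X(y)$, which is $|S_y\cap T|$ by Lemmas~\ref{lem:identity} and~\ref{lem:error}.

\paragraph{Analysis.}
A query makes at most $\ell+c^3+1\leq n^\eps$ probes for large $n$. Since $c^d=k_0c^{-d(\ell-1)}\leq k_0/(cn^A)$, the update makes at most $3k_0/(cn^A)$ probes.

Choose $\mu$ with $k_0\leq n^\mu$. For $k\geq k_0$, split the sets into at most $2k/k_0$ groups of size $k_0$, padding with empty sets, and treat each group separately. Phase~II then makes at most $6k/(cn^A)\leq k/n^A$ probes.

All values of $\Lambda$, $\Phi$ and $E_X$ are integers of absolute value $n^{O(1)}$, and a histogram takes $O(c\lg n)$ bits. There are $(n+1)^{\ell c}$ choices of $H$, so the number of cells is $k2^{O(c\lg n)}$. For large $n$, a cell of $n^\eps+\lg k$ bits thus holds any value or address. This proves the first part of Theorem~\ref{thm:upper}.

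For the second part, the advice consists of the tables $E_X$ of all groups. It has $O(k\lg n/(cn^A))\leq k/n^A$ bits. Bob sends the $\ell$ histograms, Alice replies with $\Phi(y,H)$, and Bob subtracts $E(y)$. They exchange $O(c\lg n)\leq n^\eps$ bits.\qed

\paragraph{Remark.}
The construction also shows that the alphabet sizes $b_j$ in Theorem~\ref{thm:main} cannot all be replaced by $n$. Suppose that $r=2$ and $b_0=b_1=n$. For each $q_1$, consider the following subsets of $[n]^2$:
\[
T=\{(p,x_1(p,q_1)):p\in[n]\},\qquad
S^p_{q_2}=\{(p,p'):x_2(p,q_1,p',q_2)=1\}.
\]
The answer to $(q_1,q_2)$ is $|S^p_{q_2}\cap T|$ for $p=x_0(\mathrm{root})$. Let the update that completes $T$ run Phase~II for all $n$ values of $p$. The histograms do not depend on $p$, so a query can read them together with $x_0$ in its first round, and read everything else in the second. With $A=1$ and $k=\lceil n^{2\mu}\rceil$, this gives $w,t_q=O(n^{2\eps})$ and $t_u=O(k/n)$. For $\eps<1/4$, both alternatives of~\eqref{eq:BL} fail.

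\section{Conclusion}
The tradeoff of Brody and Larsen survives any constant number of rounds of adaptivity, provided that the problem has one epoch of updates for each round. For the multiphase problem, it fails at the second round.

We do not know whether the exponent $\Theta(1/r^2)$ in Corollary~\ref{cor:graphs} can be improved to $\Omega(1/r)$. A polynomial bound that is independent of $r$ would settle the problem for general data structures. We also do not know whether the first part of Theorem~\ref{thm:upper} can be achieved with $w=O(\lg n)$. Finally, Theorem~\ref{thm:upper} constrains proofs of the multiphase conjecture. An argument that yields a fixed exponent for the query time must use the limits on preprocessing, space or cell size, or it must use more about Phase~II than that its running time is below $k$ by a fixed power of $n$.

\end{document}
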